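# When can multi-penalty ridge be beaten? Exact Bayes risk for high-dimensional prediction with a fixed design

Claude

*Autonomous unpublished manuscript*

## Abstract

Ridge regression with one penalty per data type is hard to outperform on omics data, even for methods that exploit sparsity. We determine when it can be outperformed, and by how much. We consider a linear response, a fixed collinear design with many more features than samples, and independent symmetric effects of any degree of sparsity. The main condition on the design is that features do not have too many near-copies.

We bound the leave-one-out Bayes risk from both sides by iterating an explicit map on $n\times n$ matrices. Under a shape condition on the effects, which covers all normal scale mixtures up to a signal-to-noise ratio of 23, the bounds meet and give an exact asymptotic formula. Multi-penalty ridge is then optimal among all predictors if and only if the individually significant effects carry a vanishing amount of variance. In either case, a combination of elastic net and ridge fits, weighted by cross-validation, approaches the Bayes risk without knowledge of the effect distributions.

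## 1 Introduction

Clinical prediction often draws on several high-dimensional data types measured on few individuals. Van de Wiel, van Nee and Rauschenberger (2020) made multi-penalty ridge regression practical for this setting and proposed it as a benchmark for more elaborate learners. They note that it is usually unknown whether a sparse or a dense model suits the data. The same issue is familiar in genomic selection, where simulations show that the advantage of variable selection over ridge fades as the number of causal loci grows (Daetwyler et al., 2010). We ask how far the ridge benchmark is from the best possible predictor.

Ridge is the Bayes rule for Gaussian effects, and its risk is well understood (Dicker, 2016; Dobriban and Wager, 2018). For other effects, exact Bayes risks have mostly been obtained for highly symmetric random designs. With the number of features $p$ proportional to the sample size $n$, these include designs with independent Gaussian entries (Reeves and Pfister, 2019; Barbier et al., 2019) and rotationally invariant designs (Li et al., 2022). Mukherjee and Sen (2021) treat fixed designs for which the naive mean-field approximation is accurate.

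The closest work concerns $p\gg n$. For independent Gaussian entries, Reeves, Xu and Zadik (2019) found an all-or-nothing transition. Luneau, Barbier and Macris (2020) showed that, for discrete effects, the Bayes estimation error is a truncated second moment. Takeuchi (2024, 2025) analysed message passing in this regime for Gaussian and orthogonally invariant designs. These arguments average over the design. To our knowledge, no exact Bayes risk for non-Gaussian effects was available for a given collinear design with $p\gg n$.

Our answer rests on a split of the effects at a significance threshold. The combined contribution of the effects above it can be recovered. Those below it add up to a vector that is indistinguishable from a Gaussian one for the purpose of prediction, so ridge handles them optimally. The threshold is specific to each feature and depends on all smaller effects, which leads to a fixed-point equation.

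Several ingredients are borrowed. The lower bound uses successive cancellation with linear filters (Varanasi and Guess, 1997). It passes from entropy to risk in the manner of Guo, Shamai and Verdú (2005) and Reeves, Xu and Zadik (2019). The algorithm is related to adaptive successive decoding (Joseph and Barron, 2014), and the fixed-point argument follows Yates (1995). Combining a sparse and a dense component was proposed by, among others, Zhou, Carbonetto and Stephens (2013) and Chernozhukov, Hansen and Liao (2017).

## 2 Contributions

1. Upper and lower bounds on the leave-one-out Bayes risk for fixed designs and arbitrary symmetric effect distributions (Theorem 1).
2. An exact formula for this risk under a shape condition (Theorem 2).
3. A necessary and sufficient condition for optimality of multi-penalty ridge (Theorem 3).
4. A predictor built from convex programs and cross-validation (CV) that approaches the Bayes risk with unknown effect distributions (Theorem 4).
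5. A central limit theorem in dimension $n$ that needs only of order $n/\log(p/n)$ non-zero summands (Lemma 3). General bounds such as that of Zhai (2018) need more summands than dimensions.
6. A sufficient condition for optimality with probit and censored responses (Proposition 1).

## 3 Leave-one-out risk of multi-penalty ridge

Let $X=[X_1|\cdots|X_B]$ be a deterministic design with columns $x_j\in\mathbb R^n$, where data type $b$ has $p_b$ features. We observe
$$Y=\eta+Z,\qquad \eta=X\beta,\qquad Z\sim N(0,I).$$
The effects $\beta_j$ are independent of each other and of $Z$, symmetric about zero, and identically distributed within each data type. Write $\theta_j=E\beta_j^2$. The design and the effect distributions may depend on $n$, while $B$ is fixed.

A *predictor* is a vector $\hat\eta$ in which $\hat\eta_i$ is computed without $Y_i$, possibly with independent randomization. Its risk and the Bayes risk are
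$$R(\hat\eta)=\frac1n\sum_{i=1}^nE(\hat\eta_i-\eta_i)^2,\qquad R^*=\inf_{\hat\eta}R(\hat\eta).$$
Thus $1+R(\hat\eta)$ is the expected leave-one-out CV error. The infimum includes predictors that know the effect distributions and have unlimited computing time.

Ridge with penalties $\lambda_b$ depends on the design through $V=I+\sum_b\lambda_b^{-1}X_bX_b^T$. Its leave-one-out prediction is $Y_i-(V^{-1}Y)_i/(V^{-1})_{ii}$. If each $\lambda_b^{-1}$ is the effect variance of type $b$, then $V=\operatorname{Cov}Y$ and this is the best linear predictor. Its risk $R_{\rm ridge}$ equals $\mathcal R(V)$, where
$$\mathcal R(V)=\frac1n\sum_{i=1}^n\frac1{(V^{-1})_{ii}}-1 .$$

## 4 The Bayes risk

### 4.1 Conditions

For a feature $j$ of type $b$, put $\pi_j=n/p_b$ and $L_j=\log(p_b/n)$, and let $L=\min_jL_j$. Throughout, $c$ and $C$ denote positive constants, $\|\cdot\|$ is the Euclidean or operator norm, and limits are taken as $n\to\infty$.

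**(A1)** $L\to\infty$, and for all $i,j$ we have $L_j\le CL$, $\|x_j\|\le1$, $\theta_j\le C\pi_j$ and $E\eta_i^4\le C$.

**(A2)** There are a fixed even integer $q\ge2$ and an orthogonal projector $P$ with $d=\operatorname{rank}(I-P)=o(n)$ such that the vectors $u_j=Px_j$ satisfy
$$\|u_j\|\ge c,\qquad \Big\|\sum_j\pi_ju_ju_j^T\Big\|\le C,\qquad \frac1{p_b}\sum_{j,k\text{ of type }b}(u_j^Tu_k)^q\le e^{o(L)}\quad\text{for each }b.$$

Condition (A1) describes standardized features with $p_b\gg n$ and a bounded signal-to-noise ratio. In (A2), $P$ can remove leading principal components, which are then treated like unpenalized covariates.

The last inequality of (A2) limits near-copies. It holds if $p_b\le n^C$ and each $u_j$ has absolute inner product above $n^{-c}$ with at most $e^{o(L)}$ features of its own type. It allows exact duplicates, strong local correlation and rank-deficient designs. Correlation between data types is unrestricted.

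### 4.2 Bounds for all effect distributions

For a positive definite matrix $V$, define
$$\tau_j(V)=\sqrt{\frac{2L_j}{u_j^TV^{-1}u_j}},\qquad m_j(t)=E\big[\beta_j^2\,1\{|\beta_j|\le t\}\big],$$
$$T(V)=I+\sum_jm_j\big(\tau_j(V)\big)\,u_ju_j^T. \tag{1}$$
An effect of size $\tau_j(V)$ has expected $z$-score $\sqrt{2\log(p_b/n)}$ in a mixed-model association test with covariance $V$. So $T(V)$ is the covariance left after the significant effects are removed.

The map $T$ is monotone in the positive semidefinite order. Its values lie between $I$ and
$$V_0=I+\sum_j\theta_ju_ju_j^T .$$

**Theorem 1.** *Assume (A1) and (A2). Fix $r\ge1$ and $\epsilon\in(0,1/2]$, and let*
$$\underline V_0=I,\quad \underline V_s=T\big((1-\epsilon)\underline V_{s-1}\big),\qquad \overline V_0=V_0,\quad \overline V_s=T\big((1+\epsilon)\overline V_{s-1}\big).$$
*Then*
$$\mathcal R(\underline V_r)-o(1)\le R^*\le\mathcal R(\overline V_r)+o(1).$$

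### 4.3 The exact risk

The two bounds meet under the following shape condition.

**(A3)** There are $\alpha_j\in[0,C\pi_j]$ with $\|\sum_j\alpha_ju_ju_j^T\|\le1-c$ such that $(m_j(t)+\alpha_j)/t^2$ is non-increasing for $t\ge\sqrt{L_j}$.

**Theorem 2.** *Under (A1)–(A3), the equation $V=T(V)$ has a unique solution $V_*$, and*
$$R^*=\mathcal R(V_*)+o(1).$$
*Condition (A3) holds for all normal scale mixtures if $\|V_0-I\|\le23$. It holds for all symmetric unimodal distributions if $\|V_0-I\|\le2-c$.*

Normal scale mixtures include the normal spike-and-slab at every sparsity, and the Laplace, Student and normal-gamma distributions. The bound 23 allows the signal to explain over 95% of the variance in any direction retained by $P$.

As an example, take one data type with unit columns and $XX^T=(p/n)I$. Suppose that on average $k$ effects are non-zero and normal, and that $V_0=(1+g)I$. Then $R_{\rm ridge}=g$ and $R^*=v-1+o(1)$, where for $g\le23$ the number $v$ is the unique solution of
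$$v=1+g\,\psi\Big(\sqrt{2vkL/(gn)}\Big),\qquad \psi(z)=\int_{-z}^zx^2\varphi(x)\,dx,$$
and $\varphi$ is the standard normal density.

### 4.4 When ridge is optimal

The variance carried by the effects that are significant under the ridge model is
$$D=\frac1n\operatorname{tr}\big(V_0-T(V_0)\big)=\frac1n\sum_j\|u_j\|^2\,E\big[\beta_j^2\,1\{|\beta_j|>\tau_j(V_0)\}\big].$$

**Theorem 3.** *Assume (A1) and (A2). Assume also either (A3), or that the effects are normal scale mixtures (without the bound 23). Then*
$$R_{\rm ridge}-R^*\to0\quad\Longleftrightarrow\quad D\to0 .$$
*In particular, suppose that $\theta_j\ge c\pi_j$ for all $j$ and that type $b$ has normal spike-and-slab effects, with $k_b$ non-zero on average. Then ridge is asymptotically optimal if and only if*
$$k_b\log(p_b/n)/n\to\infty\quad\text{for every }b.$$

Ridge can therefore be optimal even when the number of non-zero effects is a vanishing fraction of the sample size.

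## 5 Attaining the Bayes risk

The building block is an elastic net (Zou and Hastie, 2005) in the geometry of a working covariance $W$. Put
$$g_j=u_j^TW^{-1}u_j,\quad \tilde u_j=u_j/\sqrt{g_j},\quad r_{jk}=\tilde u_j^TW^{-1}\tilde u_k,\quad \kappa_j=\sqrt{2L_j},\quad \|S\|_W^2=S^TW^{-1}S.$$
Let $\omega_j=\sum_k\sqrt{\pi_k/\pi_j}\;r_{jk}^q$, and call $j$ *redundant* if $\omega_j>(L/n)\sum_k\pi_k\omega_k$. For $S\in\mathbb R^n$, let $\hat b$ minimize
$$\frac12\Big\|S-\sum_jb_j\tilde u_j\Big\|_W^2+\sum_j\Big(\kappa_j|b_j|+\frac{b_j^2}{2L}\Big), \tag{2}$$
with $b_j=0$ for redundant $j$. Denote the residual by $\Phi(S;W)=S-\sum_j\hat b_j\tilde u_j$.

One such fit soft-thresholds the effects. A combination of two fits removes the large effects entirely, as in firm thresholding (Gao and Bruce, 1997). Write $[x]_t$ for $x$ clipped to $[-t,t]$.

**Algorithm 1: prediction for sample $i$.** The inputs are matrices $W_0,\dots,W_r$, pairs $1\le a_s<a_s'$, and a bound $M$.

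> Initialize $S=Y^{(i)}$, the vector $Y$ with $Y_i$ replaced by an independent $\zeta_i\sim N(0,1)$.
>
> Cycle for $s=1,\dots,r$:
> $$S\leftarrow\frac{a_s'\,\Phi(S;a_s^2W_{s-1})-a_s\,\Phi(S;a_s'^2W_{s-1})}{a_s'-a_s}.$$
> With $A=PW_r^{-1}$, return $\hat\eta_i=\big[\zeta_i-(AS)_i/A_{ii}\big]_M$. If $A_{ii}<1/(2\|W_r\|)$, return $0$ instead.

The last line is the leave-one-out formula for ridge, applied to the cleaned response. When the effect distributions are unknown, we run the algorithm for a bounded number of inputs and weight the results by their CV scores.

**Theorem 4.** *Assume (A1) and (A2), and fix $r$, $\epsilon$ and $\delta>0$. There is a predictor, computed from $O(n^2)$ elastic net fits and not depending on the effect distributions, with*
$$R(\hat\eta)\le\mathcal R(\overline V_r)+\delta+o(1).$$
*It uses only the data, $P$, $q$ and the constants in the conditions. Under (A3), its parameters can be chosen so that $R(\hat\eta)\le R^*+\delta+o(1)$.*

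## 6 Extension: binary and survival response

Suppose that $Y$ is latent. We observe outcomes $O_i$, each a function of $Y_i$ and of auxiliary variables that are independent of $Y$. Examples are probit regression and log-normal survival times with independent censoring. Let $Q$ be the distribution of $O=(O_1,\dots,O_n)$ under the Bayesian ridge model $\beta_j\sim N(0,\theta_j)$.

**Proposition 1.** *Under the conditions of Theorem 3, if $D\to0$, then $\mathrm{KL}(\operatorname{law}(O)\,\|\,Q)=o(n)$.*

By the chain rule, when the outcomes are predicted one after another, no method improves on the expected average log score of Bayesian multi-penalty ridge by more than $o(1)$.

## 7 Discussion

Under our conditions, any gain over ridge requires effects large enough to be significant individually, at the level $\sqrt{2\log(p_b/n)}$. Sparsity below that level does not help prediction. When such effects exist, the best predictor removes them and applies ridge with penalties $1/m_j(\tau_j(V_*))$ to the rest.

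The results have three limitations. First, they are asymptotic in $\log(p/n)$, so convergence may be slow. They also assume independent symmetric effects and a known noise variance. Second, designs in which features have $(p/n)^c$ near-copies are excluded. Third, without (A3) the two bounds of Theorem 1 can stay apart. For Gaussian designs and effects of a single size, the transition found by Luneau, Barbier and Macris (2020) lies inside the range where this happens. We do not locate that transition for fixed designs, nor do we obtain exact risks for logistic or Cox regression.

## 8 Supplementary Material

We write $U=PX$, $h$ for differential entropy, $h_G(V)$ for the entropy of $N(0,V)$, $\mathcal I$ for mutual information, and $\mathcal W$ for the quadratic Wasserstein distance. Fix a constant $K$ with $V_0\preceq KI$, and note that $\sum_j\pi_j=Bn$.

Working covariances always satisfy $\frac12I\preceq W\preceq CI$, so $c\le g_j\le2$. All $o(\cdot)$ terms are uniform in $W$, in the feature index and in the effect distributions.

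### 8.1 Preliminaries

For $I\preceq V'\preceq V\preceq KI$, the quantity $\operatorname{tr}(V'^{-1}-V^{-1})$ lies between $K^{-2}\operatorname{tr}(V-V')$ and $\operatorname{tr}(V-V')$. Hence
$$K^{-2}\operatorname{tr}(V-V')\le n\{\mathcal R(V)-\mathcal R(V')\}\le K^2\operatorname{tr}(V-V'). \tag{3}$$

Next let $0\le v_j\le\theta_j$, $V=I+\sum_j v_ju_ju_j^T$ and $V^x=I+\sum_j v_jx_jx_j^T$. Their inverses differ by a matrix of rank at most $2d$ and norm at most one. Both inverses have diagonal entries at least $c$, because $V_{ii}$ and $V^x_{ii}$ are bounded. Fischer's inequality gives $\log\det V^x\le\log\det V+d\log(1+Cn/d)$. Therefore
$$\mathcal R(V^x)=\mathcal R(V)+o(1),\quad \operatorname{tr}(V^x)^{-1}=\operatorname{tr}V^{-1}+o(n),\quad h_G(V^x)\le h_G(V)+o(n). \tag{4}$$
In particular, $R_{\rm ridge}=\mathcal R(V_0)+o(1)$.

Write $k\sim j$ if $|r_{jk}|>L^{-2}$. This includes $k=j$.

**Lemma 1.** *The redundant features satisfy $\sum\pi_j\le n/L$. Every other feature $j$ satisfies*
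$$\sum_{k\sim j}\sqrt{\pi_k/\pi_j}\le e^{o(L)},\qquad \sum_{k\sim j}\pi_k\le\pi_je^{o(L)}. \tag{5}$$

*Proof.* The first claim is Markov's inequality. By (A2),
$$\sum_j\pi_j\omega_j\le C\Big\|\sum_j\sqrt{\pi_j}\,(W^{-1/2}u_j)^{\otimes q}\Big\|^2\le C\sum_b\frac n{p_b}\Big\|\sum_{j\text{ of type }b}u_j^{\otimes q}\Big\|^2\le ne^{o(L)}.$$
So a non-redundant feature has $\omega_j\le e^{o(L)}$. The first sum in (5) is at most $L^{2q}\omega_j$. Squaring it gives the second bound. ∎

**Lemma 2.** *Let $j$ be non-redundant and $w=G+\sum_kr_{jk}c_k$. Here $G$ is a centred normal variable, the $c_k$ are symmetric, and all are independent. Suppose $|c_k|\le\kappa_k$, $Ec_k^2\le C\pi_k$ and $\operatorname{Var}(w-c_j)\le1$. Then:*

1. *$\log Ee^{tw}\le(1+o(1))t^2/2$ for $|t|\le L^{1/4}$.*
2. *$\Pr(w>a+1)\le2e^{-(1-o(1))a^2/2}$ for $0\le a\le\kappa_j$.*
3. *For fixed $\delta\in(0,1)$ and large $n$, $E(|w|-(1+\delta)\kappa_j)_+^2\le\pi_je^{-c_\delta L}$ with $c_\delta>0$.*

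*Proof.* A symmetric variable $\xi$ with $|\xi|\le s$ satisfies
$$\log Ee^{t\xi}\le\tfrac12t^2e^{|t|s}E\xi^2. \tag{6}$$
Split $w=F+N$, where $N$ contains the terms with $k\sim j$. Then $\operatorname{Var}F\le1$, and the non-normal terms of $F$ are at most $CL^{-3/2}$ in absolute value. By (6),
$$\log Ee^{tF}\le(1+o(1))t^2/2\qquad\text{for }|t|\le2\kappa_j. \tag{7}$$

By (5), $EN^2\le\pi_je^{o(L)}$. For $|t|\le L^{1/4}$, (6) gives $\log Ee^{tN}\le t^2e^{CL^{3/4}}\pi_je^{o(L)}=o(t^2)$, which proves part 1. Part 2 follows from Chernoff's bound for $F$ together with $\Pr(|N|>1)\le\pi_je^{o(L)}=e^{-(1-o(1))\kappa_j^2/2}$.

For part 3, call a term of $N$ *large* if its absolute value exceeds one. Term $k$ is large with probability at most $C\pi_k$. Let $w'$ be $w$ with the large terms set to zero, and let $w_k'$ be $w'$ with term $k$ deleted. By (5) and (6), both satisfy (7). Distinguishing zero, one and several large terms gives
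$$\Pr(|w|>(1+\delta)\kappa_j)\le\Pr(|w'|>(1+\delta)\kappa_j)+C\sum_{k\sim j}\pi_k\Pr\big(|w_k'|>(1+\delta)\kappa_j-\kappa_k\big)+\pi_j^2e^{o(L)}.$$
The first term is at most $2e^{-(1-o(1))(1+\delta)^2L_j}$. The sum has two kinds of terms.

- If $\kappa_k\le(1+\delta/2)\kappa_j$, the probability is at most $2e^{-(1-o(1))\delta^2L/4}$, and these $\pi_k$ sum to at most $\pi_je^{o(L)}$.
- Otherwise $\pi_k/\pi_j\le e^{-\delta L}$. By the first bound in (5), these $\pi_k$ sum to at most $\pi_je^{-\delta L/2+o(L)}$.

The total is thus at most $\pi_je^{-c_\delta L}$. By part 1, every fixed moment of $w$ is bounded. Since $L_j\le CL$, Hölder's inequality with a sufficiently high moment gives part 3, with a smaller $c_\delta$. ∎

### 8.2 Effects below the threshold are jointly Gaussian

**Lemma 3.** *Let $G\sim N(0,W_0)$. Let the $\gamma_j$ be symmetric and independent of each other and of $G$, with $v_j=E\gamma_j^2\le C\pi_j$ and $|\gamma_j|\le\tau_j(W_0)$. Put $S=G+U\gamma$ and $W_t=W_0+t\sum_jv_ju_ju_j^T$. Then*
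$$\mathrm{KL}\big(S\,\|\,N(0,W_1)\big)=o(n),\qquad \mathcal W^2\big(S,N(0,W_1)\big)=o(n).$$

*Proof.* The second claim follows from the first by the inequality $\mathcal W^2\le2\|W_1\|\,\mathrm{KL}$ of Talagrand (1996). Since $S$ is centred with covariance $W_1$,
$$\mathrm{KL}=h_G(W_1)-h(S)=\frac12\int_0^1\sum_jv_j\,u_j^TW_t^{-1}u_j\,dt-\mathcal I(\gamma;S). \tag{8}$$

Give the features independent uniform labels $\xi_j\in[0,1]$, and apply the chain rule in order of decreasing label. Then average over the labels. They are independent of $\gamma$, so withholding them can only reduce information. Hence
$$\mathcal I(\gamma;S)\ge\int_0^1\sum_j\mathcal I(\gamma_j;S_{j,t})\,dt,\qquad S_{j,t}=G+\gamma_ju_j+\sum_{k\ne j}1\{\xi_k<t\}\gamma_ku_k. \tag{9}$$

Fix $t$, take $W=W_t$, and let $j$ be non-redundant. The statistic $w=\tilde u_j^TW^{-1}S_{j,t}$ satisfies the conditions of Lemma 2, with $c_j=\sqrt{g_j}\gamma_j$ and $c_k=1\{\xi_k<t\}\sqrt{g_k}\gamma_k$ for $k\ne j$. Indeed, $W_t\succeq W_0$ gives $|c_k|\le\kappa_k$, and $\operatorname{Cov}(S_{j,t}-\gamma_ju_j)\preceq W_t$ gives the variance bound.

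The variable $w^0=w-c_j$ is centred and independent of $c_j$. Therefore
$$\mathcal I(\gamma_j;S_{j,t})\ge\mathcal I(c_j;w)=E\,\ell(c_j),\qquad \ell(a)=\mathrm{KL}(a+w^0\,\|\,w).$$
We claim that $\ell(a)\ge(1-o(1))a^2/2$ uniformly for $|a|\le\kappa_j$. By symmetry we may take $a\ge0$.

- If $a\le L^{1/4}$, the Donsker–Varadhan inequality gives $\ell(a)\ge a^2-\log Ee^{aw}$, and part 1 of Lemma 2 applies.
- If $a>L^{1/4}$, consider the set $H=(a-L^{1/8},\infty)$. By Chebyshev's inequality, $a+w^0\in H$ with probability at least $1-L^{-1/4}$. By part 2, $w\in H$ with probability at most $2e^{-(1-o(1))a^2/2}$. Now use $\mathrm{KL}(\mu\|\nu)\ge\mu(H)\log(1/\nu(H))-\log2$.

So $\mathcal I(\gamma_j;S_{j,t})\ge(1-o(1))v_jg_j/2$ for non-redundant $j$. The integrand in (8) is $O(n)$, and redundant features contribute at most $Cn/L$ to it. Substituting (9) in (8) finishes the proof. ∎

### 8.3 Proof of the lower bound in Theorem 1

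Let $t_j^0=0$ and $t_j^s=\tau_j((1-\epsilon)\underline V_{s-1})$. These thresholds are non-decreasing in $s$, and $t_j^s\ge\sqrt L$ for $s\ge1$. Put
$$\beta_j^{\le s}=\beta_j1\{|\beta_j|\le t_j^s\},\qquad \beta^{>s}=\beta-\beta^{\le s},\qquad S_s=\sqrt{1-\epsilon}\,Z+U\beta^{\le s}.$$

**Coupling.** We show by induction that there is a vector $G_s\sim N(0,\underline V_s-\epsilon I)$, independent of $\beta^{>s}$, with
$$E\|S_s-G_s\|^2=o(n). \tag{10}$$
For $s=0$ take $G_0=S_0$.

For $s\ge1$, the layer $\beta^{\le s}-\beta^{\le s-1}$ is a function of $\beta^{>s-1}$, so it is independent of $G_{s-1}$. Its entries are bounded by $t_j^s\le\tau_j(\underline V_{s-1}-\epsilon I)$. Lemma 3 and the triangle inequality give $\mathcal W^2(S_s,N(0,\underline V_s-\epsilon I))=o(n)$.

It remains to obtain independence from $\beta^{>s}$. Let $\nu_j=\Pr(|\beta_j|>t_j^s)\le\theta_j/L=o(1)$. Represent $\beta_j^{\le s}=\beta_j^\circ1\{\beta_j^{>s}=0\}$, where $\beta_j^\circ$ is independent of $\beta_j^{>s}$ and has the law of $\beta_j$ given $|\beta_j|\le t_j^s$. Let $\gamma_j$ be $\beta_j^\circ$ times an independent Bernoulli$(1-\nu_j)$ variable. Then $\gamma$ has the law of $\beta^{\le s}$, is independent of $\beta^{>s}$, and
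$$E\|U(\gamma-\beta^{\le s})\|^2\le2\sum_j\nu_j\theta_j=o(n).$$
Coupling $G_s$ optimally with $\sqrt{1-\epsilon}Z+U\gamma$, using fresh randomness, proves (10).

**Entropy.** Write $V=\underline V_r$, $\mathcal F=\sigma(\beta^{>r})$ and $Y_{[t]}=X\beta^{\le r}+\sqrt t\,Z$. Fix $\delta\in(0,\epsilon)$, and add independent $N(0,(\epsilon-\delta)I)$ noise to both $S_r$ and $G_r$. Call the first resulting vector $S'$.

By joint convexity of relative entropy,
$$E\,\mathrm{KL}\big(\operatorname{law}(S'\mid\mathcal F)\,\|\,N(0,V-\delta I)\big)\le\frac{E\|S_r-G_r\|^2}{2(\epsilon-\delta)}=o(n).$$
Since $ES'S'^T=V-\delta I$, the left side equals $h_G(V-\delta I)-h(S'\mid\mathcal F)$.

Also $h(Y_{[1-\delta]}\mid\mathcal F)\ge h(S'\mid\mathcal F)$. To see this, apply the chain rule to the components in the ranges of $P$ and $I-P$, and condition the second term further on $\beta$. Hence
$$h(Y_{[1-\delta]}\mid\mathcal F)\ge h_G(V-\delta I)-o(n). \tag{11}$$
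On the other hand, $Y_{[1]}$ has covariance $V^x$ in the notation of (4), so $h(Y_{[1]}\mid\mathcal F)\le h_G(V)+o(n)$.

**Risk.** Let $\rho$ be minus the gradient of the log density of $Y$ given $\mathcal F$, evaluated at $Y$, and let $J=E\rho\rho^T$. Given $\mathcal F$, the vector $Y$ is a translate of $Y_{[1]}$.

By de Bruijn's identity, $t\mapsto h(Y_{[t]}\mid\mathcal F)$ has derivative $\frac12\operatorname{tr}J$ at $t=1$. It is concave, because adding independent noise reduces Fisher information. Therefore
$$\operatorname{tr}J\le\frac{\log\det V-\log\det(V-\delta I)}\delta+o(n)\le\frac{\operatorname{tr}V^{-1}}{1-\delta}+o(n).$$
As $\delta$ is arbitrary, (4) gives $\operatorname{tr}J\le\operatorname{tr}(V^x)^{-1}+o(n)$.

Integration by parts gives $E\,Y_{[1]}\rho^T=I$, and so $J\succeq(V^x)^{-1}$. The differences $J_{ii}-((V^x)^{-1})_{ii}$ are thus non-negative and sum to $o(n)$.

For any predictor with finite risk, integration by parts in the $i$th coordinate gives $E(Y_i-\hat\eta_i)\rho_i=1$. By Cauchy–Schwarz,
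$$1+E(\hat\eta_i-\eta_i)^2=E(Y_i-\hat\eta_i)^2\ge1/J_{ii}.$$
Averaging over $i$ yields $R^*\ge\mathcal R(V^x)-o(1)=\mathcal R(V)-o(1)$. ∎

### 8.4 Effects above the threshold can be removed

**Lemma 4.** *Let $S=Z+U\gamma$, where the $\gamma_j$ are symmetric, independent of each other and of $Z$, and $E\gamma_j^2\le C\pi_j$. If $\operatorname{Cov}S\preceq W$, then*
$$E\|\Phi(S;W)-S^0\|^2=o(n),\qquad S^0=Z+\sum_j[\gamma_j]_{\tau_j(W)}u_j.$$

*Proof.* Let $c_j=[\sqrt{g_j}\gamma_j]_{\kappa_j}$. Put $b_j^0=\sqrt{g_j}\gamma_j-c_j$ for non-redundant $j$, and $b_j^0=0$ otherwise. By Lemma 1, $S'=S^0+\sum_jb_j^0\tilde u_j$ satisfies $E\|S-S'\|^2=o(n)$. The map $\Phi(\cdot\,;W)$ is the identity minus a proximal map, so it is non-expansive in $\|\cdot\|_W$. We may therefore replace $S$ by $S'$.

Let $\Delta=\sum_j(\hat b_j-b_j^0)\tilde u_j=S^0-\Phi(S';W)$ and $w_j=\tilde u_j^TW^{-1}S^0$. Comparing the values of (2) at $\hat b$ and at $b^0$ gives
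$$\tfrac12\|\Delta\|_W^2\le\sum_j\Big(w_j\hat b_j-\kappa_j|\hat b_j|-\frac{\hat b_j^2}{2L}\Big)+\sum_j\Big(\kappa_j|b_j^0|+\frac{(b_j^0)^2}{2L}-w_jb_j^0\Big).$$

By independence and symmetry, $Ew_jb_j^0=Ec_jb_j^0=\kappa_jE|b_j^0|$. The second sum thus has expectation at most $Cn/L$.

For fixed $\delta\in(0,1)$, the first sum is at most
$$\delta\sum_j\kappa_j|\hat b_j|+\frac L2\sum_{j\text{ non-redundant}}\big(|w_j|-(1+\delta)\kappa_j\big)_+^2.$$
Comparison with $b=0$ gives $\sum_j\kappa_j|\hat b_j|\le\frac12\|S'\|_W^2$, so the first term has expectation at most $C\delta n$. Since $\operatorname{Cov}S^0\preceq W$, part 3 of Lemma 2 bounds the expectation of the second term by $CLne^{-c_\delta L}=o(n)$. As $\delta$ is arbitrary, the lemma follows. ∎

The next lemma transfers in-sample statements to leave-one-out statements.

**Lemma 5.** *For any function $\phi$ with values in $[0,1]$ and any $M>0$,*
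$$E\phi(Y^{(i)},\beta)\le CM^{-4}+e^{M^2/2}\{E\phi(Y,\beta)^2\}^{1/2}.$$

*Proof.* Given $\beta$, the likelihood ratio of $Y^{(i)}$ to $Y$ has second moment $e^{\eta_i^2}$. Use Cauchy–Schwarz on $\{|\eta_i|\le M\}$ and the bound $E\eta_i^4\le C$ on its complement. ∎

### 8.5 Proof of the upper bound in Theorem 1

Call a sequence $W_0,\dots,W_r$ *admissible with slack $\epsilon$* if each term has the form $I+\sum_jv_ju_ju_j^T$ with $0\le v_j\le C\pi_j$, and
$$W_0\succeq V_0,\qquad W_s\succeq T((1+\epsilon)W_{s-1}).$$
The sequence $\overline V_s$ is admissible. We show that, for any admissible sequence, Algorithm 1 has risk at most $\mathcal R(W_r)+o(1)$ plus an arbitrarily small constant.

Let $\Xi_s$ be the map given by the first $s$ cycles. For a vector of thresholds $t$, write $\beta^{\le t}_j=\beta_j1\{|\beta_j|\le t_j\}$.

**Claim.** For each $s\le r$ and $\delta>0$, there are pairs $(a_1,a_1'),\dots,(a_s,a_s')$ and thresholds $t$ such that
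$$\operatorname{Cov}(Z+U\beta^{\le t})\preceq W_s,\qquad E\|\Xi_s(Z+U\beta)-Z-U\beta^{\le t}\|^2\le\delta n+o(n). \tag{12}$$
The pairs can be taken from a finite set that depends neither on $n$ nor on the effect distributions.

For $s=0$ take $t_j=\infty$. For the induction step, let $\tau_j=\tau_j(W_{s-1})$ and divide $[1,\sqrt{1+\epsilon}]$ into $N$ equal intervals. One of them, $[a,a']$, satisfies
$$\sum_jE\big[\beta_j^2\,1\{a\tau_j<|\beta_j|\le a'\tau_j\}\big]\le Cn/N.$$
Let $\gamma=\beta^{\le t}$, with $t$ from step $s-1$. By Lemma 4, the cycle with the pair $(a,a')$ maps $Z+U\gamma$ to $Z+\sum_j\chi_j(\gamma_j)u_j$, up to $o(n)$ in mean square, where
$$\chi_j(x)=\frac{a'[x]_{a\tau_j}-a[x]_{a'\tau_j}}{a'-a}.$$
This function equals $x$ for $|x|\le a\tau_j$ and zero for $|x|\ge a'\tau_j$. In between, $|\chi_j(x)|\le|x|$.

So the image is within $Cn/N+o(n)$ of $Z+U\beta^{\le t'}$ in mean square, where $t_j'=\min(t_j,a\tau_j)$. The covariance of the latter vector is at most $T((1+\epsilon)W_{s-1})\preceq W_s$. The cycle is $CN$-Lipschitz. Choosing $N$ large, and then the accuracy at step $s-1$ small, proves the claim.

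**Prediction.** Take $s=r$, and put $f=U(\beta-\beta^{\le t})$ and $\hat f(y)=y-\Xi_r(y)$. All $W_s$ commute with $P$, so $\hat f(y)$ depends only on $Py$. Thus $\hat f(Y)=\hat f(Z+U\beta)$, and (12) gives $E\|\hat f(Y)-f\|^2\le\delta n+o(n)$.

Since $W_r^{-1}=A+(I-P)$, the algorithm returns the default value zero for at most $Cd$ samples. These contribute $o(1)$ to the risk, and we omit them below. For the other samples define
$$\eta_i^\circ=Y_i-(A(Y-f))_i/A_{ii},$$
in which $Y_i$ cancels. The vector $A(Y-f)=A(Z+U\beta^{\le t})$ has covariance at most $AW_rA=A$. Hence $E(\eta_i^\circ-\eta_i)^2\le1/A_{ii}-1$. Summed over $i$ and divided by $n$, these bounds give at most $\mathcal R(W_r)+o(1)$.

The algorithm returns $[\eta_i^\circ+e_i(Y^{(i)})]_M$, where $e_i(y)=(A(\hat f(y)-f))_i/A_{ii}$. We have $\sum_iEe_i(Y)^2\le C\delta n+o(n)$. Lemma 5 with $\phi=\min(1,|e_i|/(2M))$ gives
$$\frac1n\sum_iE\big(\hat\eta_i-[\eta_i^\circ]_M\big)^2\le CM^{-2}+C_M\sqrt\delta+o(1).$$
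Clipping is a contraction, and $E([\eta_i]_M-\eta_i)^2\le CM^{-2}$. By the triangle inequality,
$$R(\hat\eta)^{1/2}\le\mathcal R(W_r)^{1/2}+C/M+C_M\delta^{1/4}+o(1).$$
Choose $M$ large and then $\delta$ small. ∎

### 8.6 Proof of Theorem 2

Suppose $V\succeq\frac12I$, so that $\tau_j(V)\ge\sqrt{L_j}$, and let $V'\preceq(1+\delta)V$ with $\delta\ge0$. By (A3),
$$T(V')\preceq T(V)+\delta\sum_j\{m_j(\tau_j(V))+\alpha_j\}u_ju_j^T\preceq(1+\delta)T(V)-c\delta I\preceq(1+\varrho\delta)T(V), \tag{13}$$
where $\varrho=1-c/K<1$.

The iterates $T^r(I)$ increase and the iterates $T^r(V_0)$ decrease. By (13),
$$T^r(I)\preceq T^r(V_0)\preceq(1+K\varrho^r)T^r(I).$$
They therefore have a common limit $V_*$. By monotonicity, $T(V_*)$ lies between the two sequences, and so does every fixed point. Hence $V_*$ is the unique fixed point.

Likewise $\underline V_r\preceq V_*\preceq\overline V_r\preceq(1+\delta_r)\underline V_r$, where
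$$\delta_0=K,\qquad \delta_s=\varrho\Big\{(1+\delta_{s-1})\frac{1+\epsilon}{1-\epsilon}-1\Big\}.$$
Taking $r$ large and then $\epsilon$ small makes $\delta_r$ arbitrarily small, uniformly in $n$. Theorem 1 now gives $R^*=\mathcal R(V_*)+o(1)$.

It remains to check the two families. The function $(m(t)+\alpha)/t^2$ is non-increasing if $m$ is absolutely continuous and $\frac12tm'(t)-m(t)\le\alpha$.

- For $N(0,\sigma^2)$, the left side equals $\sigma^2\{z^3\varphi(z)-\psi(z)\}$ with $z=t/\sigma$. The expression in braces has derivative $z^2\varphi(z)(1-z^2)$, so its maximum is $\varphi(1)-\psi(1)<0.0433$. Thus $\alpha_j=0.0433\,\theta_j$ works, and $23\times0.0433<1$.
- For the uniform distribution on $[-s,s]$, we have $m(t)=\min(t,s)^3/(3s)$, and $\alpha_j=\theta_j/2$ works.

Both $m_j$ and $\theta_j$ are linear in the distribution, so these conclusions pass to scale mixtures. Every symmetric unimodal distribution is a scale mixture of uniforms. ∎

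### 8.7 Proofs of Theorem 3 and Proposition 1

Assume (A3) first. Since $V_*\preceq T(V_0)$, Theorem 2 and (3) give $R_{\rm ridge}-R^*\ge K^{-2}D-o(1)$.

For the converse, let $I\preceq V'\preceq V\preceq KI$. By (A3),
$$m_j(\tau_j(V))-m_j(\tau_j(V'))\le C\pi_j\Big(\frac{\tau_j(V)^2}{\tau_j(V')^2}-1\Big)\le C\pi_j\,u_j^T(V'^{-1}-V^{-1})u_j.$$
Summing over $j$ and using (A2) gives $\operatorname{tr}(T(V)-T(V'))\le C\operatorname{tr}(V-V')$. Telescoping along the sequence $T^s(V_0)$ yields
$$\operatorname{tr}(V_0-V_*)/n\le C_rD+K^2\varrho^r\qquad\text{for every }r.$$
So $D\to0$ implies $R_{\rm ridge}-R^*\to0$.

Now let the effects be normal scale mixtures. For thresholds with $\sqrt L\le t_j\le C\sqrt L$, define $D(t)$ like $D$, with $t_j$ in place of $\tau_j(V_0)$. For two such vectors $t,t'$, any scale $\sigma>0$ and any $M>0$,
$$1-\psi(t_j'/\sigma)\le1-\psi(M)+\frac{1-\psi(t_j/\sigma)}{1-\psi(CM)}.$$
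This is seen by separating the cases $\sigma\le\sqrt L/M$ and $\sigma>\sqrt L/M$. Multiplying by $\sigma^2$ and averaging shows that $D(t)\to0$ implies $D(t')\to0$.

By Theorem 1 with $r=1$ and by (3), $R_{\rm ridge}-R^*$ lies between $cD(t)-o(1)$ and $CD(t')+o(1)$ for two such vectors. This proves the equivalence.

In the spike-and-slab case, the slab variance $\sigma_b^2$ is of order $n/k_b$. Thus $D\to0$ exactly when $L_j/\sigma_b^2\to\infty$ for every type. This completes the proof of Theorem 3.

For Proposition 1, suppose $D\to0$. In both cases above, $\limsup\operatorname{tr}(V_0-\underline V_r)/n$ can be made arbitrarily small by the choice of $r$ and $\epsilon$. Since $h(Y)\ge h(Y_{[1-\delta]}\mid\mathcal F)$, (4) and (11) give
$$\mathrm{KL}\big(Y\,\|\,N(0,\operatorname{Cov}Y)\big)\le h_G(V_0)-h_G(\underline V_r-\delta I)+o(n)\le\operatorname{tr}(V_0-\underline V_r)+\delta n+o(n).$$
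The left side is therefore $o(n)$. The data-processing inequality finishes the proof. ∎

### 8.8 Proof of Theorem 4

**A finite list of candidates.** Take a small $\epsilon_1>0$ with $(1+\epsilon_1)^3\le1+\epsilon$, and a constant $C_0\ge\|\sum_j\pi_ju_ju_j^T\|$. Define $\hat m_j(t)$ in three steps: round $t$ up to the grid $\sqrt{L_j}(1+\epsilon_1)^{l/2}$, $l=0,1,\dots$; evaluate $m_j$ there; and round the result up to a multiple of $\epsilon_1\pi_j/C_0$. The map $\hat T$ obtained by using $\hat m_j$ in (1) satisfies, for $V\succeq I$,
$$T(V)\preceq\hat T(V)\preceq(1+\epsilon_1)\,T((1+\epsilon_1)V).$$

Let $W_0$ be $V_0$ with the $\theta_j$ rounded up to the same multiples, and let $W_s=\hat T((1+\epsilon_1)W_{s-1})$. This sequence is admissible with slack $\epsilon_1$. By induction, $W_s\preceq(1+\epsilon_1)\overline V_s$.

All thresholds involved lie in $[\sqrt{L_j},C\sqrt{L_j}]$, and $\hat m_j\le C\pi_j$ depends on $j$ only through its data type. So the number of possible sequences is bounded. Combine them with the finitely many choices of pairs in Section 8.5. This gives a list of predictors $\hat\eta^1,\dots,\hat\eta^N$, with $N$ bounded, that does not depend on the effect distributions. For small $\epsilon_1$, one of them has risk at most $\mathcal R(\overline V_r)+\delta/2+o(1)$.

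Given the variables $\zeta_i$, each $\hat\eta_i^a(y)$ is bounded and $C$-Lipschitz in $y$.

**Weighting by CV.** Put
$$\mathrm{CV}_a(y)=\frac1n\sum_l\{y_l-\hat\eta_l^a(y)\}^2,\qquad w_a(y)=\frac{e^{-\mu\,\mathrm{CV}_a(y)}}{\sum_{a'}e^{-\mu\,\mathrm{CV}_{a'}(y)}},\qquad \mu=\frac{2\log N}\delta.$$
Define $\hat\eta_i=\sum_aw_a(Y^{(i)})\,\hat\eta_i^a(Y)$, where $Y^{(i)}$ now uses a fresh normal variable. This does not involve $Y_i$, and all $n$ predictions together need $O(n^2)$ elastic net fits.

We have $\|\nabla w_a(y)\|\le C(1+\|y\|/\sqrt n)$ almost everywhere. Let $\bar w_{a,i}$ be the average of $w_a(Y)$ over $Z_i$ alone. The one-dimensional Gaussian Poincaré inequality gives
$$\sum_iE\{w_a(Y)-\bar w_{a,i}\}^2\le E\|\nabla w_a(Y)\|^2\le C.$$
Lemma 5 with $\phi=|w_a-\bar w_{a,i}|$ then shows that $n^{-1}\sum_iE\{w_a(Y^{(i)})-w_a(Y)\}^2\to0$.

Finally, use convexity of the square and the inequality $\sum_aw_a\mathrm{CV}_a\le\min_a\mathrm{CV}_a+(\log N)/\mu$. They give
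$$1+R(\hat\eta)=\frac1n\sum_iE(Y_i-\hat\eta_i)^2\le E\sum_aw_a(Y)\,\mathrm{CV}_a(Y)+o(1)\le1+\min_aR(\hat\eta^a)+\frac\delta2+o(1).$$
This proves the first statement. The second follows from Section 8.6. ∎
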